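\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ve{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\mn{{\mu\nu}}
\def\half{\tfrac12}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{COVARIANT QUANTIZATION OF MASSLESS\\ BIREFRINGENT PHOTONS IN THE SME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gupta--Bleuler quantization of the minimal SME photon sector is constructed at zero mass,
for every $k_F$ of positive energy and every strictly stable $k_{AF}$.
The stable values of $k_{AF}$ are determined exactly.
The theory is microcausal, has a positive physical state space, and is the limit of the massive theory.
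It does not require a complete set of polarization vectors.
The $k_F$ for which some Lorenz-type gauge does provide a complete bounded set are classified,
and they are nongeneric.
\end{abstract}

\section{Introduction}

Covariant quantization of the photon in the Standard-Model Extension (SME) \cite{ck}
has so far required either a mass or a special choice of coefficients.
Colladay \cite{colladay} found that a birefringent $k_F$ leaves the massless Feynman-gauge equation
with too few plane waves, and that the momentum $\pi^0$ generically vanishes on those that remain.
He concluded that the Gupta--Bleuler method \cite{gb} fails, and added a Stueckelberg mass.
The massive theory was developed in Ref.~\cite{cmp}, where it was conjectured that any nonzero mass
gives one negative-norm and three positive-norm polarizations at every momentum.
The CPT-odd coefficient $k_{AF}$ was treated separately, again with a mass \cite{cmnp}.

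At zero mass, the coefficients that are nonbirefringent at first order have been handled
perturbatively \cite{hpw} and, in two subsectors, exactly by adapted gauge conditions \cite{cfs}.
The second paper of Ref.~\cite{cfs} lists the birefringent case as open.
The gauge-invariant observables of a general CPT-even medium have been quantized
without a Gupta--Bleuler potential \cite{rs,ps}.
For $k_F=0$, a timelike $k_{AF}$ is known to be unstable while a spacelike one is not \cite{cfj,ak}.

Three results are proved here, all nonperturbative in $k_F$ and $k_{AF}$.
Theorem~\ref{stab} gives a necessary and sufficient condition for real frequencies
when both coefficients are present.
Theorem~\ref{quant} constructs the massless quantization whenever this condition holds strictly.
This covers every concordant $k_F$ at $k_{AF}=0$, in the ordinary Feynman gauge.
It also proves the conjecture of Ref.~\cite{cmp} and the existence of the massless limit.
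The missing plane waves are replaced by solutions that grow polynomially in time,
like the dipole modes of ordinary QED outside Feynman gauge \cite{nl}.
Theorem~\ref{class} determines when the adapted-gauge method of Ref.~\cite{cfs} can work instead.

\section{Lagrangian and Equation of Motion}

In terms of $\vec E$ and $\vec B$, the gauge-fixed Lagrangian is
\begin{align}
{\cal L}={}&\half\big(\vec E\cdot\ve\vec E+2\vec E\cdot\al\vec B-\vec B\cdot\nu\vec B\big)
+\half\big[(k_0\vec A-A_0\vec k)\cdot\vec B+(\vec k\times\vec A)\cdot\vec E\big]\nonumber\\
&-\half\Phi^2+\half m^2g^\mn A_\mu A_\nu ,\qquad \Phi=g^\mn\partial_\mu A_\nu .
\label{lag}
\end{align}
In standard notation \cite{km}, $\ve=1+\ka_{DE}$, $\nu=1+\ka_{HB}$ and $\al=\ka_{DB}$, with $\tr\al=0$.
Up to a sign convention, $k=2k_{AF}$.
The standing assumption is that the $k_F$ energy is positive, that is, $\ve>0$ and $\nu>0$.
This holds in any concordant frame.

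The constant Lorentzian tensor $g^\mn$ specifies the gauge.
The choice $g=\eta$ is Feynman gauge, and rescaling $g$ gives any positive gauge parameter.
The form of Eq.~\eqref{lag} is preserved by all linear changes of coordinates.

Covectors are written $p=(\om,\vec p\,)$, with $p_\mu x^\mu=\om t-\vec p\cdot\vec x$.
Set $p^\sharp=gp$, $\langle p,a\rangle=g^\mn p_\mu a_\nu$ and $p^2=\langle p,p\rangle$.
Two-forms are written $F=(\vec E,\vec B)$, and
\[
p\wedge a=(\om\vec a-a_0\vec p,\ \vec p\times\vec a),\qquad
w(F,F')=\vec E\cdot\vec B'+\vec B\cdot\vec E' .
\]
Let $\chi$ be the symmetric bilinear form for which the first term of Eq.~\eqref{lag} is $\half\chi(F,F)$.
A plane wave $a\,e^{-ip\cdot x}$ solves the equation of motion when $S(p)a=0$, where
\begin{equation}
S=M-p^\sharp p^{\sharp T}+m^2g,\qquad
b^TMa=\chi(p\wedge b,p\wedge a)+i\,w(k\wedge b,p\wedge a).
\label{symbol}
\end{equation}
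These matrices satisfy $Mp=0$, $p^TM=0$, $S(p)^\dagger=S(\bar p)$ and $S(-p)=S(p)^T$.

Let $T$ be the spatial $3\times3$ block of $M$.
It equals $X+i[\vec n\times]$, where $X$ is its symmetric value at $k=0$ and $\vec n=k_0\vec p-\om\vec k$.
Use the identities $\det(X+i[\vec n\times])=\det X-\vec n\cdot X\vec n$
and $p\wedge(0,\vec n)=-\om\,p\wedge k$. They give
\begin{equation}
\det T=\om^2D,\qquad D(p)=Q(p)-q(p),\qquad q(p)=\chi(p\wedge k,p\wedge k).
\label{disp}
\end{equation}
Here $Q=\det X/\om^2$ is the homogeneous Fresnel quartic, with leading term $\om^4\det\ve$.
It follows that $\adj M=D\,pp^T$, and that $\det S=-(p^2)^2D$ when $m=0$.
Related forms of this dispersion relation appear in Refs.~\cite{km,clp}.

The following standard property of quadratic pencils \cite{duffin} will be used several times.

\begin{lemma}
Let $T(\om)=\om^2T_2+\om T_1-T_0$ have Hermitian coefficients, with $T_2>0$ and $T_0\ge0$. Then
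\begin{equation}
\|T(\om)^{-1}\|\le \frac{\|T_2^{-1}\|}{|\om|\,|\im\om|}\qquad(\im\om\ne0).
\label{pencil}
\end{equation}
Each nonzero root $\om_j$ of $\det T$ is a simple real pole of $T^{-1}$.
Its residue $R_j$ satisfies $\om_jR_j\ge0$ and has rank equal to the multiplicity of the root.
\end{lemma}

\begin{proof}
For any vector $c$,
\[
\im(\bar\om\,c^\dagger Tc)=\im\om\,\big(|\om|^2c^\dagger T_2c+c^\dagger T_0c\big).
\]
This gives Eq.~\eqref{pencil}, so the nonzero poles are real and simple.
Taking $c=T^{-1}x$ shows that $\im(\om\,x^\dagger T^{-1}x)\le0$ for $\im\om>0$,
which fixes the sign of $R_j$.
At a simple pole, each invariant factor in the Smith form of $T$ vanishes to order at most one.
This gives the rank.
\end{proof}

When $k_0=0$ the lemma applies to the spatial block of $M$, so $D$ has four real roots.
For $\vec p\ne0$ none of them is zero.
To see this, split $X$ into parts along and transverse to $\vec p$.
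Then $Q(0,\vec p\,)$ is a positive multiple of the determinant of a symmetric matrix
with one positive diagonal entry and a complementary negative definite $2\times2$ block.
Hence $Q(0,\vec p\,)>0$, while $q(0,\vec p\,)\le0$.
Deforming the coefficients linearly to their Maxwell values now shows that
\begin{equation}
\text{for $k_0=0$ and $\vec p\neq0$, $D$ has two positive and two negative roots.}
\label{count}
\end{equation}

\section{Stability}

Consider the change of coordinates $\vec x\to\vec x-\vec v\,t$.
It sends $\om\to\om-\vec v\cdot\vec p$, $k_0\to k_0-\vec v\cdot\vec k$ and $\vec E\to\vec E+\vec v\times\vec B$.
It leaves $\ve$ unchanged, replaces $\al$ by $\al-\ve[\vec v\times]$, and replaces $\nu$ by $\nu(\vec v)$, where
\begin{equation}
\vec B\cdot\nu(\vec v)\vec B=\vec B\cdot\nu\vec B+2(\vec v\times\vec B)\cdot\al\vec B
-(\vec v\times\vec B)\cdot\ve(\vec v\times\vec B).
\label{nuv}
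\end{equation}
This expression is concave in $\vec v$.
The set $V=\{\vec v:\nu(\vec v)>0\}$ is therefore open and convex.
It is bounded and contains the origin, and its closure is $\overline V=\{\vec v:\nu(\vec v)\ge0\}$.
For $k_F=0$, $V$ is the unit ball.

\begin{theorem}\label{stab}
All roots of $D(\om,\vec p\,)$ are real for every $\vec p$ if and only if
$k_0=\vec v\cdot\vec k$ for some $\vec v\in\overline V$.
Otherwise the massless theory has exponentially growing field strengths for an open set of momenta.
\end{theorem}

\begin{proof}
If such a $\vec v$ exists, the new coordinates have $k_0=0$ and $\nu\ge0$, and the lemma applies.

Suppose that none exists.
It suffices to find $\vec p$ and a compact interval $I$ of frequencies such that $q>0$ on $I$,
while $Q$ vanishes at both ends of $I$ and is positive somewhere inside.
Indeed, let $s_0^2=\max_IQ/q$.
Then $Q-s_0^2q$ has a root in the interior of $I$, whereas $Q-s^2q$ has no root in $I$ for $s>s_0$.
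By continuity of roots, $Q-s^2q$ has a nonreal conjugate pair for $s$ slightly above $s_0$.
Since $D(p/s)=s^{-4}[Q(p)-s^2q(p)]$, so does $D$ at all momenta near $\vec p/s$.
At such a root $\adj M=0$, so there is a solution with $p\wedge a\ne0$.

If $\vec k=0$, then $k_0\neq0$ and $q=k_0^2\,\vec p\cdot\ve\vec p>0$.
Take $I$ to run from a negative root of $Q$ to a positive one.

Now let $\vec k\ne0$.
Since $D$ is even in $k$, assume that $k_0>\max_{\overline V}\vec v\cdot\vec k$.
Pass to coordinates moving with a maximizing velocity.
In them $k_0>0$, $\nu\ge0$ is singular, and $\vec v=0$ maximizes $\vec v\cdot\vec k$ on $\overline V$.
Let $\vec v_0\ne0$ be the velocity of the original frame, and put $\vec P(\vec B)=(\al\vec B)\times\vec B$.
Equation~\eqref{nuv} and $\nu(\vec v_0)>0$ give
\begin{equation}
\vec v_0\cdot\vec P(\vec B)<0\qquad\text{for }0\ne\vec B\in\ker\nu .
\label{pointed}
\end{equation}
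In particular $\vec v_0\notin\ker\nu$, so $\dim\ker\nu\le2$.

The constraint on $\vec v$ is that the least eigenvalue of $\nu(\vec v)$ be nonnegative.
This eigenvalue is concave and is positive at $\vec v_0$.
Its supergradients at $\vec v=0$ are the convex combinations of the vectors $-2\vec P(\vec B)$,
with $\vec B$ a unit vector in $\ker\nu$.
The Kuhn--Tucker condition therefore gives $\vec k=\sum_j\vec P(\vec B_j)$ with $\vec B_j\in\ker\nu$.
This sum depends only on the matrix $\sum_j\vec B_j\vec B_j^T$, which has rank one or two. Hence
\[
\vec k=\vec P(\vec B_1)+\vec P(\vec B_2).
\]
One can arrange that $\vec k\cdot\vec B_1=0$ and $\vec B_2\ne0$.
For rank one, take $\vec B_1=0$.
For rank two, rotate the pair $(\vec B_1,\vec B_2)$ into each other.
This preserves the sum, and a half turn reverses the sign of $\vec k\cdot\vec B_1$.

Choose $\vec p=\vec P(\vec B_2)$.
It is orthogonal to both $\vec B_2$ and $\al\vec B_2$, and $\nu\vec B_2=0$.
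The static field $(0,\vec B_2)e^{i\vec p\cdot\vec x}$ therefore solves the equations with $k=0$,
so $Q(0,\vec p\,)=0$.
The original frequency vanishes at $\om=\vec v_0\cdot\vec p<0$.
By Eq.~\eqref{count} with $k=0$, $Q$ is positive there and has a root $\om_-$ below it.
Take $I=[\om_-,0]$.

It remains to check that $q>0$ on $I$.
Put $h=\vec k\cdot\al\vec B_1$, which also equals $\vec p\cdot\al\vec B_1$.
The components of $p\wedge k$ are $\vec E=\om\vec k-k_0\vec p$ and $\vec p\times\vec k=-h\vec B_1$, so
\[
q=\vec E\cdot\ve\vec E+2(k_0-\om)h^2 .
\]
For $\om\le0$, Eq.~\eqref{pointed} gives $\vec v_0\cdot\vec E>0$.
Thus $\vec E\ne0$ and $q>0$.
\end{proof}

Call $k$ \emph{strictly stable} if $k_0=\vec v\cdot\vec k$ for some $\vec v\in V$. This includes $k=0$.
In that case one can choose coordinates and a gauge in which
\begin{equation}
\ve>0,\quad\nu>0,\quad k_0=0,\quad g^{00}>0,\quad g^{0i}=0,\quad (-g^{ij})>0 .
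\label{rest}
\end{equation}
Such coordinates will be called a \emph{rest frame}.
For $k=0$ and $g=\eta$, every concordant frame is a rest frame.
The choice $g=\eta$ also works for any spacelike $k$ if $k_F$ is small enough.

\section{Momentum-Space Construction}

Work in a rest frame.
In place of a sum over polarization vectors, define the two-point function by a sum of residues:
\begin{equation}
W_m(x)=\int\frac{d^3\vec p}{(2\pi)^3}\,e^{i\vec p\cdot\vec x}\,W_m(t,\vec p\,),\qquad
W_m(t,\vec p\,)=\sum_{\om>0}\Res\ e^{-i\om t}S(\om,\vec p\,)^{-1}.
\label{W}
\end{equation}
The poles need not be simple.

\begin{theorem}\label{quant}
For every $m\ge0$, $W_m$ is a tempered distribution.
It is the two-point function of a Hermitian free field $A_\mu$ on an indefinite-metric Fock space
with a translation-invariant vacuum.
The field obeys the equation of motion and the canonical commutation relations,
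has spectrum in $\om\ge0$, and is microcausal. In addition:
\begin{itemize}
\item[(a)] For $m>0$ the plane waves are complete at every $\vec p$.
At positive frequency, one has negative norm and three have positive norm.
\item[(b)] $W_m\to W_0$ as $m\to0$, in the sense of tempered distributions.
\item[(c)] For fixed tensors $k_F$, $k$ and $g$, $W_0$ is unchanged by a continuous change of rest frame.
\item[(d)] For $m=0$ the metric is nonnegative on the states annihilated by $\Phi^{(+)}$.
The completed quotient by null states is a Fock space with two polarizations for each $\vec p\neq0$,
and it does not depend on $g$.
\end{itemize}
\end{theorem}

Part (d) is proved in Sec.~\ref{phys}. The rest is proved here.

\paragraph{Poles.}
For $m=0$, put $G=0\oplus T^{-1}$ and $\Pi=1-p^\sharp p^T/p^2$.
A conserved source, $p^Tj=0$, satisfies $MGj=j$.
Hence $S\,\Pi^TGj=j$.
Together with $Sp=-p^2p^\sharp$, this gives
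\begin{equation}
S^{-1}=\Pi^TG\,\Pi-\frac{pp^T}{(p^2)^2}\qquad(m=0).
\label{inv0}
\end{equation}
For $\vec p\ne0$ all roots of $\det S=-(p^2)^2D$ are real and nonzero, by Eq.~\eqref{count}.

For $m>0$, put $N=M+m^2g$.
Since $Np=m^2p^\sharp$, direct multiplication gives
\begin{equation}
S^{-1}=N^{-1}-\frac{pp^T}{m^2(p^2-m^2)} .
\label{invm}
\end{equation}
The entry $N^{00}=\vec p\cdot\ve\vec p+m^2g^{00}$ is positive and independent of $\om$.
Its Schur complement is a $3\times3$ pencil of the type in the lemma, with
\[
T_2=\ve-\ve\vec p\,\vec p^{\,T}\ve/N^{00}>0,\qquad T_0>0 .
\]
The second inequality holds because the spatial block of $N$ is negative definite at $\om=0$.
The pencil has three roots of each sign, as one sees by deforming $T_1$ to zero.
So $N^{-1}$ has only simple real poles, and its residues at $\om>0$ are nonnegative with total rank three.

The last term of Eq.~\eqref{invm} adds a negative residue of rank one, along $p$.
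This direction is independent of the others even when poles coincide,
because $Na=0$ implies $\langle p,a\rangle=0$, whereas $\langle p,p\rangle=m^2$.
All poles of $S^{-1}$ are therefore simple, and the plane waves are complete.

Write each residue as $R=\sum_\la s_\la a_\la a_\la^\dagger$ with independent $a_\la$ and $s_\la=\pm1$.
The identity $S^{-1}SS^{-1}=S^{-1}$ gives $R(\partial_\om S)R=R$, so
$a_\la^\dagger(\partial_\om S)a_{\la'}=s_\la\de_{\la\la'}$.
This is the normalization of Refs.~\cite{colladay,cmp}, with polarization vectors $\sqrt{2\om}\,a_\la$.
It proves (a), and shows that $W_m$ is the two-point function of their mode expansion.

\paragraph{A bound uniform in the mass.}
Put $\om=iy$ with $y$ real, $a=(ia_4,\vec a)$ and $b=(i\bar a_4,\vec a^{\,*})$.
Define $\vec e=y\vec a-a_4\vec p$, $\vec B=\vec p\times\vec a$ and $d=-\langle p,a\rangle$.
In $b^TSa$, the terms containing $\al$ and $\vec k$ are
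\[
2i\re(\vec e^{\,*}\!\cdot\al\vec B)\qquad\text{and}\qquad
2i\im(\bar a_4\,\vec k\cdot\vec B)-y\,\vec k\cdot(\vec a^{\,*}\times\vec a).
\]
Both are imaginary, and the mass term is nonpositive. Hence
\[
-\re b^TSa\ \ge\ \vec e^{\,*}\!\cdot\ve\vec e+\vec B^{*}\!\cdot\nu\vec B+|d|^2 .
\]
If $\vec e=\vec B=0$, then $(a_4,\vec a)$ is proportional to $(y,\vec p\,)$, and $d\ne0$ unless $a=0$.
Compactness and homogeneity now give
\begin{equation}
\|S(iy,\vec p\,)^{-1}\|\le\frac{C}{y^2+\vec p^{\,2}},
\label{euclid}
\end{equation}
with $C$ independent of $m$ and $\vec k$.

Write $S=\om^2S_2+\om S_1+S_0$.
The matrix $S_2=-(g^{00})^2\oplus\ve$ is invertible.
For $m\le m_0$ there is therefore an $L=C(1+|\vec p\,|)$ exceeding the modulus of every root by at least one.
Express Eq.~\eqref{W} as an integral around the rectangle
\[
0\le\re\om\le L,\qquad|\im\om|\le\de=(1+|t|)^{-1}.
\]
On it $|e^{-i\om t}|\le e$.
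The left side is controlled by Eq.~\eqref{euclid}.
The other sides are at distance at least $\de$ from all eight roots,
so there $|\det S|\ge c\,\de^8$ and $\|\adj S\|\le C(1+|\vec p\,|)^6$. Thus
\begin{equation}
\|W_m(t,\vec p\,)\|\le\frac{C}{|\vec p\,|}+C(1+|t|)^8(1+|\vec p\,|)^7,\qquad0\le m\le m_0 .
\label{bound}
\end{equation}
This proves temperedness.
The contour integral is continuous in $m$ for each $\vec p\ne0$, so dominated convergence proves (b).
Polarization vectors may diverge and frequencies may merge as $m\to0$,
but neither affects the contour integral.

\paragraph{The field.}
The relation $S(p)^\dagger=S(\bar p)$ makes
\[
\langle f|h\rangle=\int d^4x\,d^4y\ \bar f^\mu(x)\,(W_m)_\mn(x-y)\,h^\nu(y)
\]
a translation-invariant Hermitian form on Schwartz test functions.
As usual for an indefinite metric \cite{sw}, divide by the radical of this form,
take the symmetric tensor algebra, and set $A(f)=a^\dagger(f)+a(\bar f)$.
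The equation of motion holds because $SS^{-1}$ has no poles.
The spectral condition holds because only positive poles enter Eq.~\eqref{W}.

Since $S(-p)=S(p)^T$, the commutator $[A_\mu(x),A_\nu(0)]=\Delta_\mn(x)$ is given by
Eq.~\eqref{W} with the sum extended over all poles.
Moving the contour to infinity gives
\begin{equation}
\Delta(0,\vec p\,)=0,\qquad\dot\Delta(0,\vec p\,)=-iS_2^{-1},\qquad
\ddot\Delta(0,\vec p\,)=S_2^{-1}S_1S_2^{-1}.
\end{equation}
The canonical momentum has the form $\pi=S_2\dot A+{\cal C}A$, where ${\cal C}$ contains no time derivatives.
The Euler--Lagrange equation gives $S_1=i({\cal C}-{\cal C}^\dagger)$.
At equal times, therefore,
\[
[A_\mu,A_\nu]=0,\qquad [A_\mu,\pi^\nu]=i\de_\mu^\nu\,\de^3(\vec x-\vec y),
\]
and the Fourier transform of $[\pi,\pi]$ is $-S_1-i{\cal C}^\dagger+i{\cal C}=0$.

The polynomial $\det S$ has real roots and principal part $-(p^2)^2Q$, so it is hyperbolic with respect to $dt$.
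Let $\Gamma$ be the component containing $dt$ of the set where this principal part is nonzero.
G\aa rding's theorem states that the retarded and advanced fundamental solutions of such a polynomial
are supported in the dual cones $\pm\Gamma^*$ (Ref.~\cite{horm}, Theorem 12.5.1).
Up to a constant, $\Delta$ is $\adj S(i\partial)$ applied to their difference.
So $\Delta$ vanishes outside $\Gamma^*\cup(-\Gamma^*)$,
the causal cone determined by the photon and gauge modes.
This is microcausality.

\paragraph{Frame independence.}
Along a path of rest frames, $\Gamma$ and hence $\Delta$ stay fixed.
No nonzero real solution of $\det S=0$ can cross $\om=0$.
The functions $W_0$ obtained at the two ends thus agree in momentum space away from $p=0$,
and they differ by a polynomial in $x$.

By scaling, $W_0(x/\rho;k)=\rho^2W_0(x;k/\rho)$.
Smear the right side with a test function of compact support,
and open the rectangle into the half strip $\re\om\ge0$, $|\im\om|\le1$.
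Equations~\eqref{pencil}, \eqref{inv0} and \eqref{euclid} bound $S^{-1}$ on its boundary independently of $\vec k$.
Hence $W_0(x/\rho;k)\to0$ as $\rho\to0$.
No nonzero polynomial has this property, which proves (c).

\section{Physical States}\label{phys}

Set $m=0$ and $\hat h(p)=\int d^4x\,h(x)e^{ip\cdot x}$. Then
\begin{equation}
\langle f|h\rangle=\int\frac{d^3\vec p}{(2\pi)^3}\sum_{\om>0}\Res\ \hat f^\dagger S^{-1}\hat h ,
\label{norm}
\end{equation}
where smooth factors are replaced by their Taylor polynomials at each pole.

The states created by $\Phi$ have $\hat f$ proportional to $p^\sharp$, and $S^{-1}p^\sharp=-p/p^2$.
The Gupta--Bleuler condition $\Phi^{(+)}|h\rangle=0$ therefore says that
$p^T\hat h=0$ on the forward cone $p^2=0$.
For such $h$ and fixed $\vec p\neq0$, both $\varphi=p^T\hat h/p^2$ and $j=\Pi\hat h$ are smooth for $\om>0$.
Equation~\eqref{inv0} gives
\[
\hat h^\dagger S^{-1}\hat h=\vec\jmath^{\ \dagger}\,T^{-1}\vec\jmath-|\varphi|^2 .
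\]
The last term has no pole. By the lemma,
\begin{equation}
\langle h|h\rangle=\int\frac{d^3\vec p}{(2\pi)^3}\sum_{\om_n>0}
\vec\jmath\,(\om_n,\vec p\,)^\dagger R_n(\vec p\,)\,\vec\jmath\,(\om_n,\vec p\,)\ \ge\ 0 .
\label{positive}
\end{equation}
This argument remains valid on optic axes and where a photon frequency equals the gauge frequency.

Equation~\eqref{positive} is the $L^2$ norm for a positive matrix-valued measure.
The measure is independent of $g$, and its total rank over each $\vec p\neq0$ is two, by Eq.~\eqref{count}.
Every smooth $\vec\jmath$ with compact support in $\{\om>0,\ \vec p\ne0\}$ comes from a physical $h$,
since the time component can be fixed by $p^T\hat h=0$.
The completed one-particle quotient is thus the whole $L^2$ space.

The operators $\Phi^{(+)}$ act as derivations on the symmetric algebra.
Their joint kernel is the symmetric algebra over the physical one-particle space.
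This proves (d), and completes the proof of Theorem~\ref{quant}.\hfill$\square$

\medskip
Fields smeared with conserved test functions, including all field strengths, commute with $\Phi^{(+)}$.
They therefore act on the physical states.
Matrix elements of $\Phi$ between such states vanish,
so the modified Maxwell equations hold on the quotient.

\section{Completeness of the Polarization Vectors}

Now take $k=0$ and $m=0$, and allow any Lorentzian $g$ with $g^{00}>0$.
Call the plane waves \emph{uniformly complete} if, for every unit $\vec p$,
each solution $A(t)e^{i\vec p\cdot\vec x}$ is a sum of plane waves with distinct real frequencies
and amplitudes $a_j$ satisfying
\[
\sum_j|a_j|\le C\big(|A(0)|+|\dot A(0)|\big),
\]
with $C$ independent of $\vec p$.
An expansion of the kind sought in Refs.~\cite{colladay,cfs}, with bounded normalized polarization vectors,
has this property, since its orthogonality relation recovers the amplitudes from the initial data.

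Define an operator $\ka$ on two-forms by $\chi(F,F')=w(\ka F,F')$. Explicitly,
\begin{equation}
\ka=\begin{pmatrix}\al^T&-\nu\\ \ve&\al\end{pmatrix}.
\label{kappa}
\end{equation}
A linear change of coordinates alters $\ka$ only by a similarity and possibly a sign.
With $\sigma(F,F')=\vec E\cdot\vec B'-\vec B\cdot\vec E'$, positivity of the energy reads
$\sigma(F,\ka F)>0$ for $F\neq0$.
In particular $\ka$ has no real eigenvalue.

\begin{theorem}\label{class}
The following are equivalent.
\begin{itemize}
\item[(i)] The plane waves are uniformly complete for some $g$, in some linear coordinates with $\ve>0$ and $g^{00}>0$.
\item[(ii)] $\ka$ is diagonalizable and its eigenvalues are purely imaginary.
\item[(iii)] There are linear coordinates in which $\al=0$, $\ve>0$ and $\nu>0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{(iii) implies (i).}
Take $\Phi=\dot A_0+\nabla\cdot(\ve\vec A)$, the generalized Lorenz gauge for dielectrics \cite{chew}.
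The terms mixing $a_0$ with $\vec a$ cancel, leaving
\[
a^TSa=-(\om^2-\vec p\cdot\ve\vec p\,)a_0^2+\om^2\,\vec a\cdot\ve\vec a
-\big[(\vec p\times\vec a)\cdot\nu(\vec p\times\vec a)+(\vec p\cdot\ve\vec a)^2\big].
\]
The bracket is positive definite.
Diagonalizing it in an $\ve$-orthonormal basis gives four oscillators,
with bounded polarization vectors and with frequencies bounded away from zero for unit $\vec p$.

\emph{(ii) implies (iii).}
This is a normal-form argument of the kind used in Refs.~\cite{oh,sww}. The real operator
\[
{\cal J}=\frac1\pi\lim_{r\to\infty}\int_{-r}^r(\tau-\ka)^{-1}d\tau
\]
equals $\pm i$ on the spectral subspaces of $\ka$ in the upper and lower half planes.
It commutes with $\ka$, is $w$-symmetric, and satisfies ${\cal J}^2=-1$.
For $F=(\tau-\ka)F'\neq0$ one has $\sigma(F,(\tau-\ka)^{-1}F)=\sigma(F',\ka F')>0$.
So ${\cal J}$ has the form \eqref{kappa}, with blocks $\ve_0>0$, $\nu_0>0$ and $\al_0$.

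The equation ${\cal J}^2=-1$ makes $\ve_0^{-1}\al_0$ antisymmetric.
A transformation $\vec x\to\vec x-\vec v\,t$ then removes $\al_0$, after which $\nu_0=\ve_0^{-1}$.
The further change $\vec x\to\ve_0^{-1/2}\vec x$, $t\to(\det\ve_0)^{-1/2}t$ gives $\ve_0=\nu_0=1$.

Now ${\cal J}$ multiplies $\vec E+i\vec B$ by $i$.
Hence $\ka$ acts as $iZ$ for a complex symmetric matrix $Z$, whose eigenvalues have positive real part.
By (ii), $Z$ is diagonalizable and its eigenvalues are real.
It can then be diagonalized by an element of $SO(3,\mathbb C)$, that is, by a Lorentz transformation.
In the resulting frame $\al=0$ and $\ve=\nu=Z>0$.

\emph{(i) implies (ii).} There are four steps.

First, the linear map from initial data to $(\Phi,\dot\Phi)$ is onto.
Indeed, Gauss's law equates $g^{0\mu}\partial_\mu\Phi$ to $-\nabla\cdot(\ve\vec E+\al\vec B)$,
which can be set by choosing $\dot{\vec A}$.
The value of $\Phi$ can then be set by choosing $\dot A_0$.
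The map is continuous in $\vec p$, so it has a uniformly bounded right inverse on the unit sphere.
Since $g^\mn\partial_\mu\partial_\nu\Phi=0$, there is for each null $p$ with $|\vec p\,|=1$
a solution with bounded data and $\Phi=e^{-ip\cdot x}$.
Take its plane-wave component at that frequency.
As $S$ is real, this gives a real $a$ with
\begin{equation}
S(p)a=0,\qquad\langle p,a\rangle=1,\qquad|a|\le C .
\label{amode}
\end{equation}

Second, let $\chi_g$ be the Maxwell form of $g$, for which
\[
\chi_g(p\wedge b,p\wedge a)=\langle p,b\rangle\langle p,a\rangle-p^2\langle b,a\rangle ,
\]
and put $K=\chi-\chi_g$.
On the cone $p^2=0$ one has $b^TSa=K(p\wedge b,p\wedge a)$.
Let $L_p$ be the space of all forms $p\wedge b$, and let ${\cal N}_p$ be the radical of $K$ on $L_p$.
The dimension of ${\cal N}_p$ takes its minimum value $n$ on a dense open subset ${\cal O}$ of the forward cone.
Over ${\cal O}$ these spaces form a smooth bundle.

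Take $p\in{\cal O}$ and $F=p\wedge a\in{\cal N}_p$ with $\langle p,a\rangle\ne0$.
Extend $F$ to a local section and differentiate $K(F,F)=0$.
Since $K(F,L_p)=0$, this gives $K(F,b\wedge a)=0$ for every $b$ tangent to the cone.
The same equation holds trivially for $b=a$, which is not tangent, so it holds for all $b$.
The forms $p\wedge b$ and $b\wedge a$ span the hyperplane $w(F,\cdot)=0$.
Therefore $K(F,\cdot)=\la\,w(F,\cdot)$, where $\la$ is one of the finitely many real roots of $\det(K-\la w)$.

By Eq.~\eqref{amode}, such $F$ fill a nonempty open subset of ${\cal N}_p$.
So all of ${\cal N}_p$ lies in one of the spaces $\ker(K-\la w)$.
The finitely many algebraic sets
\[
\{p:\dim(L_p\cap\ker(K-\la w))\ge n\}
\]
thus cover ${\cal O}$.
The forward cone is a connected analytic manifold, so one of these sets contains all of it.
Fix the corresponding $\la$ and put $K'=K-\la w$.

Because $w$ vanishes on $L_p$, one has $L_p\cap\ker K'\subset{\cal N}_p$, with equality on ${\cal O}$.
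Taking limits in Eq.~\eqref{amode} now gives, for every forward null $p$ with $|\vec p\,|=1$, an $a$ such that
\begin{equation}
p\wedge a\in\ker K',\qquad\langle p,a\rangle=1,\qquad|a|\le C .
\label{kermode}
\end{equation}

Third, let ${\cal R}$ be the space of bivectors annihilating $\ker K'$.
Each $\Omega\in{\cal R}$ obeys $\Omega^\mn p_\mu a_\nu=0$ for all the pairs in Eq.~\eqref{kermode}.
In a suitable $g$-orthonormal basis, a nonzero $\Omega$ is either
\[
c_1\,e_0\wedge e_1+c_2\,e_2\wedge e_3\qquad\text{or}\qquad\ell\wedge e_2,\quad\ell=e_0+e_1 .
\]
In the first case, a null $p$ in the $01$ plane gives $c_1\langle p,a\rangle=0$, so $c_1=0$.
In the second case, rescale the pairs so that $p^\sharp=e_0+\cos\theta\,e_1+\sin\theta\,e_2$. Then
\[
(1-\cos\theta)\,|a(e_2)|=|\sin\theta|\,|a(\ell)| .
\]
As $\theta\to0$ one has $a(\ell)\to1$, so $a(e_2)$ is unbounded, a contradiction.
Every nonzero element of ${\cal R}$ is therefore simple and spacelike.

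A linear space of simple bivectors of dimension at least two has the form
$e\wedge H$, $\Lambda^2H$ or $e\wedge\mathbb R^4$,
where $H$ is a hyperplane, containing $e$ in the first case.
The last form is excluded because it contains timelike planes.
In the other two, every vector of $H$ lies in the plane of some element of ${\cal R}$, so $H$ is spacelike.
Thus ${\cal R}\subset\Lambda^2H$ for a spacelike hyperplane $H$.
This is also clear when $\dim{\cal R}\le1$.
The timelike conormal $u$ of $H$ satisfies $u\wedge b\in\ker K'$ for every $b$.

Fourth, choose positively oriented $g$-orthonormal coordinates with $u\propto dt$.
Then $K'$ involves only $\vec B$, so
\[
\ka-\la=\begin{pmatrix}0&-\nu'\\ c&0\end{pmatrix}
\]
for a number $c>0$ and a symmetric matrix $\nu'$.
As $\ka$ has no real eigenvalue, $\nu'>0$.
Hence $\ka-\la$ is diagonalizable with imaginary eigenvalues.
Finally, $\tr\ka=2\tr\al=0$ gives $\la=0$.
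\end{proof}

Condition (ii) requires $\tr\ka^3=0$, which fails for generic $k_F$, however small.
For a purely birefringent $k_F$ one has $Z=1+\tilde\ka_{e+}-i\tilde\ka_{o-}$.
The condition is then that $\tilde\ka_{e+}-i\tilde\ka_{o-}$ be diagonalizable with real eigenvalues.

\section{Explicit Examples}

The one-parameter model of Ref.~\cite{colladay} has $\al=0$ and
$\ve=\nu=1+\be(\hat x\hat z^T+\hat z\hat x^T)$, with $|\be|<1$.
Take $g=\eta$, $\be\ne0$ and $\vec p=r\hat z$ with $r>0$.
Then $D=p^2(p^2-\be^2\om^2)$, so $\om=r$ is a triple root of $\det S$.
It carries only two plane waves, both with $\pi^0=-\Phi=0$.
The third solution is
\begin{equation}
A^\mu=\Big(-\frac\be4+\frac{i\be rt}{2},\ 1,\ 0,\ \frac\be4+\frac{i\be rt}{2}\Big)\psi,
\qquad\psi=e^{-ir(t-z)}.
\end{equation}
It has $\vec E=ir\psi\,\hat x$, $\vec B=ir\psi\,\hat y$ and $\Phi=i\be r\psi$.
These satisfy the field equations
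\[
\nabla\cdot\ve\vec E+\dot\Phi=0,\qquad\nabla\times\nu\vec B-\ve\dot{\vec E}-\nabla\Phi=0 .
\]
So $\pi^0$ vanishes on the plane waves but not on the full space of solutions.
The term linear in $t$ comes from a multiple pole, which Eq.~\eqref{W} includes.
Since $\al=0$, this particular model also has a complete set of plane waves
in the gauge $\Phi=\dot A_0+\nabla\cdot(\ve\vec A)$.

For $\ve=\nu=1$ and $\al=\be\,{\rm diag}(1,-1,0)$,
the eigenvalues of $\ka$ are $i\pm\be$, $i$ and their conjugates.
When $\be\ne0$, no choice of $g$ gives uniformly complete plane waves.
Theorem~\ref{quant} nevertheless quantizes this model in Feynman gauge.

Finally, take $\al=0$, $\nu=1$, $\ve={\rm diag}(\ve_1,\ve_2,\ve_3)$ and $\vec k$ along $\hat z$.
By reflection symmetry and convexity, $v_z$ attains its extremes on $\overline V$ along the $z$ axis.
Theorem~\ref{stab} becomes
\[
k_0^2\,\max(\ve_1,\ve_2)\le\vec k^{\,2}.
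\]
A CPT-even background can thus destabilize a spacelike $k_{AF}$ or stabilize a timelike one.

\section{Summary}

The Gupta--Bleuler method applies to the massless SME photon for every $k_F$ of positive energy,
together with any strictly stable $k_{AF}$.
The quantized field is canonical and microcausal, has two positive-norm physical polarizations,
and is the limit of the Stueckelberg theory.
The obstruction found in Ref.~\cite{colladay} concerns only the plane-wave expansion.
A change of Lorenz-type gauge repairs that expansion exactly when a linear change of coordinates
removes the magnetoelectric part of $k_F$.

Beyond the stability boundary the massless theory is classically unstable.
On the boundary itself, which includes a nonzero lightlike $k_{AF}$ at $k_F=0$, the frequencies are real.
The estimate \eqref{euclid} is not available there, and no quantization is claimed for that marginal case.
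Interactions have not been considered.

\end{document}
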